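\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Pin}{P^{\mathrm{in}}}
\newcommand{\Pout}{P^{\mathrm{out}}}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Boussinesq's equation: decay in Sector I]{Boussinesq's equation for water waves: \\ decay in Sector I and the absence of unstable modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlier and Lenells found the leading asymptotics of Boussinesq's equation in Sector I, which borders on the positive $x$-axis, for generic solitonless solutions without unstable modes. We prove that a global Schwartz class solution tends to zero in Sector I if and only if it has no unstable modes. Decay along a single ray, in any direction, is also equivalent to this condition. When it holds, and with no other spectral assumption, we obtain an asymptotic expansion to all orders in a sector whose opening is determined by the fastest soliton or spectral singularity.
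\end{abstract}

\maketitle

\section{Introduction}
Charlier and Lenells \cite{CLmain} constructed an inverse scattering transform for the Boussinesq \cite{B1872} equation
\begin{align}\label{boussinesq}
u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}
\end{align}
and used it to divide the half-plane $t\ge0$ into ten asymptotic sectors. Sector I has the form $0\le\tau:=t/x\le\tau_{\max}$. For small $\tau_{\max}$, they proved in \cite{CLI} that
\begin{align}\label{old}
u(x,t)=\frac{A(\tau)}{\sqrt x}\cos\alpha(x,\tau)+O\Big(\frac1{x^N}+\frac{C_N(\tau)\ln x}{x}\Big),\qquad x\to+\infty,
\end{align}
where $C_N$ is flat at $\tau=0$, that is, vanishes there to all orders. Their theorem has four assumptions: mass conservation, absence of solitons, generic behavior of the scattering matrix at two points, and absence of unstable modes. In \cite{CLII} they treated the remaining directions $\tau<1$ and allowed finitely many generic solitons, again with a logarithm in the error.

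The fourth assumption removes the nonlinear counterparts of the Fourier modes that grow exponentially in time. It guarantees global existence, but is not necessary for it \cite[Theorem 2.6]{CLmain}. It is stated informally in \cite{CLII} that soliton resolution must fail without it. This does not tell us where in the $xt$-plane the instability is felt, or whether it reaches a sector that moves faster than any prescribed speed. We show that it is felt everywhere: a solution with unstable modes decays in no Sector I and along no ray. Conversely, the absence of unstable modes alone yields \eqref{old}, without the logarithm, as the first term of a complete expansion.

The Lax pair of (\ref{boussinesq}) is due to Zakharov \cite{Z1974}, and the scattering theory of third-order operators goes back to \cite{DTT,BDT}. Our asymptotic analysis is a $\dbar$ version (cf.\ \cite{DMM}) of the Deift--Zhou method \cite{DZ1993}. Truncating the potential in order to bypass spectral singularities is an idea of \cite{Zhou,DZ1991}. Expansions with logarithms were obtained for $2\times2$ problems in \cite{DZ1994}; see \cite{LY,JS} for recent work. Letting the parameters of the local parametrix depend on the spectral variable is taken from \cite{KKMST,K}. The proof of necessity is related in spirit to the global relation of Fokas \cite{F}. It combines exponential dichotomies with the positivity of a Hermitian form on Weyl solutions.

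\section{Main results}\label{mainsec}
We write \eqref{boussinesq} as the system
\begin{align}\label{system}
u_t=v_x,\qquad v_t=u_x+(u^2)_x+u_{xxx}.
\end{align}

\subsection{Assumptions}
Throughout, $(u,v)$ is a \emph{global Schwartz class solution} of \eqref{system}: it is smooth and real on $\R\times[0,\infty)$, and $u(\cdot,t)$, $v(\cdot,t)$ stay bounded in $\mathcal S(\R)$ for bounded $t$. The decay of $v$ amounts to the mass conservation condition $\int u_t(x,0)dx=0$.

The system \eqref{system} is the compatibility condition of
\begin{align}\label{lax}
\psi_{xxx}+\Big(\frac14+\frac u2\Big)\psi_x+\Big(\frac{u_x}4+\frac{iv}{4\sqrt3}\Big)\psi=-i\lambda\psi,\qquad
\psi_t=-i\sqrt3\Big(\psi_{xx}+\Big(\frac u3+\frac16\Big)\psi\Big).
\end{align}
For $u=v=0$, a solution is $e^{\theta(p)}$, where
$$\theta(p)=\theta(x,t,p)=ipx+i\sqrt3(p^2-\tfrac16)t,\qquad \lambda=\lambda(p)=p^3-\tfrac p4 .$$
The three roots $p$ belonging to one value of $\lambda$ are
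$$p_j(\zeta)=\tfrac1{\sqrt3}\cos\big(\zeta+\tfrac{2\pi j}3\big),\quad j=1,2,3,\qquad \zeta=\vartheta+i\rho,\quad \tfrac\pi3\le\vartheta\le\tfrac{2\pi}3 .$$
The spectral variable of \cite{CLmain,CLI} is $k=e^{i\zeta}$. The \emph{coordinates} $Y=(Y_1,Y_2,Y_3)$ of $\psi$ are defined by $(\psi,\psi_x,\psi_{xx})=\sum_jY_j(1,ip_j,-p_j^2)$.

The entry $s_{1j}(k)$ of the scattering matrix of \cite{CLmain} is $\lim_{x\to-\infty}e^{-\theta(p_1)}Y_1$ for the Jost solution asymptotic to $e^{\theta(p_j)}$ as $x\to+\infty$. It depends only on the initial data. Both $s_{11}$ and $s_{12}$ are defined on the arc $\rho=0$, $\frac\pi3<\vartheta<\frac{2\pi}3$, and on the half-line $\vartheta=\frac\pi2$, $\rho>0$, which is the segment $k\in(0,i)$. In addition, $s_{11}$ is defined for $\vartheta\ge\frac\pi2$, $\rho>0$. On the arc, the reflection coefficients are
$$r_1=\frac{s_{12}}{s_{11}},\qquad r_2=\tilde r\,\overline{r_1},\qquad \tilde r=\frac{\lambda'(p_1)}{\lambda'(p_2)}=\frac{\sin(\vartheta-\frac{2\pi}3)}{\sin(\vartheta+\frac{2\pi}3)}>0 .$$
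We say that the solution has \emph{no unstable modes} if $s_{12}=0$ on $(0,i)$. This is Assumption $(iv)$ of \cite{CLI}, written without the denominator $s_{11}$.

\subsection{Statement of the main results}
Put $\mathcal J=|u|+|u_x|+|u_{xx}|+|v|+|v_x|$.

\begin{theorem}[Decay and unstable modes]\label{th1}
For a global Schwartz class solution, the following are equivalent:
\begin{enumerate}[$(a)$]
\item The solution has no unstable modes.
\item For some $\tau_{\max}>0$, $u(x,t)\to0$ as $x\to+\infty$ uniformly for $0\le t/x\le\tau_{\max}$.
\item For some $c\in\R$, $\mathcal J(ct,t)\to0$ as $t\to+\infty$.
\end{enumerate}
If $\mathcal J$ is merely bounded on some ray $x=ct$, then $s_{12}=0$ on $(0,i\epsilon)$ for some $\epsilon>0$.
\end{theorem}

To describe the decay, define
$$\mathsf t(\zeta)=\frac{\cos\vartheta}{\cosh\rho\,\cos2\vartheta},\qquad
\tau_\star=\inf\Big(\{1\}\cup\big\{\mathsf t(\zeta)\,\big|\,s_{11}(e^{i\zeta})=0,\ \vartheta\ge\tfrac\pi2,\ \rho\ge0,\ \zeta\ne\tfrac{2\pi}3\big\}\Big).$$
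Let $\phi(\zeta)=(1-\tau\cos\zeta)\sin\zeta$, so that $\theta(p_2)-\theta(p_1)=ix\phi$. For $\tau\in[0,1)$, let $\vartheta_0\in[\frac\pi2,\frac{2\pi}3)$ be the critical point of $\phi$, and let $k_1=e^{i\vartheta_0}$. Thus $\mathsf t(\vartheta_0)=\tau$. Set
$$\xi=\sin\vartheta_0,\qquad\kappa=-\phi''(\vartheta_0)=\xi\sqrt{1+8\tau^2},\qquad \nu(\vartheta)=-\tfrac1{2\pi}\ln(1+r_1r_2),\qquad\nu_0=\nu(\vartheta_0),$$
and
\begin{align*}
A&=2\sqrt3\,\xi\sqrt{\nu_0(1+2\cos2\vartheta_0)/\kappa},\qquad \alpha_0=x\phi(\vartheta_0)-\nu_0\ln x,\\
\alpha&=\alpha_0+\frac{3\pi}4+\arg r_2(k_1)+\arg\Gamma(i\nu_0)+\nu_0\ln\frac{-1-2\cos2\vartheta_0}{12\kappa\xi^2}\\
&\quad-\int_{\pi/2}^{\vartheta_0}\ln\bigg|\frac{(p_1(\vartheta)-p_1(\vartheta_0))(p_2(\vartheta)-p_2(\vartheta_0))}{(p_1(\vartheta)-p_2(\vartheta_0))(p_2(\vartheta)-p_1(\vartheta_0))}\bigg|\,d\nu(\vartheta).
\end{align*}
These are the functions $A$ and $\alpha$ of \eqref{old}, written in the variable $\vartheta$.

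\begin{theorem}[Asymptotics in Sector I]\label{th2}
Suppose that the solution has no unstable modes. Then $\tau_\star>0$, and there are functions $u_{jml}\in C^\infty([0,\tau_\star))$, flat at $0$, such that for all integers $K,N\ge1$ and all $\tau_{\max}<\tau_\star$,
\begin{align}\label{expansion}
u(x,t)=\sum_{j=1}^K\sum_{|m|\le j}\sum_{l=0}^{j-1}\frac{u_{jml}(\tau)(\ln x)^le^{im\alpha_0}}{x^{j/2}}+O\bigg(\Big(\tau+\frac1x\Big)^N\frac{(\ln x)^K}{x^{(K+1)/2}}\bigg)
\end{align}
as $x\to+\infty$, uniformly for $\tau\in[0,\tau_{\max}]$. The expansion may be differentiated termwise. It begins with
\begin{align}\label{twoterms}
u(x,t)=\frac{A}{\sqrt x}\cos\alpha+\frac{A^2}x\bigg(\frac{\tau^2}{2(1-\tau^2)}+\frac{\cos2\alpha}{6\xi^2}\bigg)+O\bigg(\Big(\tau+\frac1x\Big)^N\frac{(\ln x)^2}{x^{3/2}}\bigg).
\end{align}
If $\tau_\star<1$, then $\sqrt x\,u$ is unbounded in every sector $0\le\tau\le\tau_{\max}$ with $\tau_{\max}>\tau_\star$.
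\end{theorem}

\begin{remark}
Under the assumptions of \cite{CLI} we have $\tau_\star=1$. Theorem \ref{th2} then gives \eqref{old} without the factor $\ln x$, and shows that the error is exactly of order $1/x$ wherever $A\ne0$. In the setting of \cite{CLII}, $1/\tau_\star$ is the speed of the fastest right-moving soliton, if there is one. Here the zeros of $s_{11}$ may be multiple, infinite in number, or on the unit circle.
\end{remark}

\begin{remark}
We keep mass conservation, and we do not prove global existence. The latter is known for generic data without unstable modes, with or without solitons \cite{CLmain,CLsol}. We also do not describe the solution when unstable modes are present; we only show that it does not decay.
\end{remark}

\section{Eigenfunctions of the Lax pair}\label{eigensec}
The images of the strip $\frac\pi3\le\vartheta\le\frac{2\pi}3$ under $p_1,p_2,p_3$ tile the $p$-plane. On the boundary of the strip, $\zeta$ and $\bar\zeta$ give the same three roots. Inside, $\im\lambda$ has the sign of $\rho$. Two roots coincide only where $\mathsf d:=\min(1,|\lambda^2-\frac1{432}|)$ vanishes, and $|p_i-p_j|\ge c\,\mathsf d^{1/2}\langle p\rangle$, where $\langle p\rangle=1+|p|$. Ordered by decreasing imaginary part, the roots $(p_{\rm t},p_{\rm m},p_{\rm b})$ in the four quarters of the strip are
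$$\begin{array}{c|cc}&\vartheta<\pi/2&\vartheta>\pi/2\\\hline\rho>0&(p_2,p_1,p_3)&(p_1,p_2,p_3)\\\rho<0&(p_3,p_1,p_2)&(p_3,p_2,p_1)\end{array}$$
Write $\theta_j=\theta(p_j)$ and $\eta_{ij}=\im(p_i-p_j)$. If $\{i,j,l\}=\{1,2,3\}$ and $\omega_l=\vartheta+\frac{2\pi l}3$, then
\begin{align}\label{signature}
|\eta_{ij}|=|\cos\omega_l\sinh\rho|,\qquad\re(\theta_i-\theta_j)=-\eta_{ij}\Big(x-t\,\frac{\cos2\omega_l}{\cos\omega_l}\cosh\rho\Big).
\end{align}

Let $\mathcal S_\lambda$ be the three-dimensional space of solutions of \eqref{lax} on $\R\times[0,\infty)$, and put
$$[\psi,\varphi]=\psi_{xx}\bar\varphi-\psi_x\bar\varphi_x+\psi\bar\varphi_{xx}+(\tfrac14+\tfrac u2)\psi\bar\varphi .$$
By direct computation, this is independent of $(x,t)$ when $\psi\in\mathcal S_\lambda$ and $\varphi\in\mathcal S_{\bar\lambda}$, and it pairs these spaces nondegenerately. For $u=0$ we have $[e^{\theta(p_i)},e^{\theta(\bar p_j)}]=-\lambda'(p_i)\delta_{ij}$. Moreover,
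\begin{align}\label{positivity}
\partial_x[\psi,\psi]=2\im\lambda\,|\psi|^2,\qquad\psi\in\mathcal S_\lambda .
\end{align}
In particular, for nonreal $\lambda$ no nonzero solution decays at both ends of the $x$-axis.

Let $\mathcal T$ be the set of $p$ whose imaginary part is at least that of the other two roots. It contains the sector $\frac\pi6\le\arg p\le\frac{5\pi}6$. We use the following standard consequences of the Volterra equations, which need no spectral assumption; see \cite{BDT} and \cite[Section 3]{CLmain}. Let $\mathsf d>0$. For $p\in\mathcal T$ there is a unique $f^+(p)\in\mathcal S_\lambda$ asymptotic to $e^{\theta(p)}$ as $x\to+\infty$. For $\bar p\in\mathcal T$ there is a unique $f^-(p)\in\mathcal S_\lambda$ asymptotic to $e^{\theta(p)}$ as $x\to-\infty$. These solutions are holomorphic in the interior of their domains and smooth up to the boundary. Where $\mathsf d$ is bounded below, their coordinates are $O(e^{\theta(p)})$, uniformly for $x\in\R$ and bounded $t$. As $p\to i\infty$ there is a termwise differentiable expansion
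\begin{align}\label{recover}
e^{-\theta}f^+\sim1+\sum_{j\ge1}\frac{n_j(x,t)}{p^j},\qquad u=-6i\partial_xn_1,\qquad v=-6i\partial_tn_1 .
\end{align}
The function $a$ defined by $[f^+(p),f^-(\bar p)]=-\lambda'(p)a(p)$ tends to $1$ as $p\to\infty$. Evaluating pairings at $x=-\infty$ gives
\begin{align}\label{s1j}
[f^+(p_j),f^-(\bar p_1)]=-\lambda'(p_1)s_{1j},\qquad\text{so that}\qquad s_{11}=a(p_1).
\end{align}

In each quarter of the strip, the Beals--Coifman solutions are
$$F_{\rm t}=f^+(p_{\rm t}),\qquad F_{\rm m}=\frac{i\,\overline{\operatorname{Wr}(f^+(\bar p_{\rm b}),f^-(\bar p_{\rm t}))}}{(p_{\rm t}-p_{\rm b})a(p_{\rm t})},\qquad F_{\rm b}=\frac{f^-(p_{\rm b})}{\overline{a(\bar p_{\rm b})}},$$
where $\operatorname{Wr}(f,g)=fg_x-gf_x$; cf.\ \cite{DTT}. We write $F_j$ for the one belonging to $p_j$. Where $\mathsf d$ and the relevant value of $|a|$ are bounded below, $F_j$ is holomorphic, has coordinates $O(e^{\theta_j})$, and is asymptotic to $e^{\theta_j}$ as $x\to+\infty$. Both $F_{\rm m}$ and $F_{\rm b}$ pair to zero with $f^-(\bar p_{\rm t})$.

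\begin{lemma}\label{slemma}
We have $a(p_3)\ne0$ for $\frac\pi3<\vartheta<\frac{2\pi}3$, $\rho<0$, and
\begin{align}\label{unitarity}
|s_{11}|^2+\tilde r|s_{12}|^2\ge1\qquad\text{for }\rho=0.
\end{align}
If there are no unstable modes, then $\tau_\star>0$ and $r_1(e^{i\vartheta})$ is flat at $\vartheta=\frac\pi2$.
\end{lemma}
\begin{proof}
If $a(p_3)=0$, then $f^-(\bar p_3)$ lies in the annihilator of $f^+(p_3)$. This annihilator is the plane of solutions that decay at $+\infty$, so \eqref{positivity} gives a contradiction.

For $\rho=0$, \eqref{s1j} gives
\begin{align}\label{fminus}
f^-(p_1)=\sum_j\frac{\lambda'(p_1)}{\lambda'(p_j)}\overline{s_{1j}}\,f^+(p_j).
\end{align}
Pair this with itself and use $\lambda'(p_1),\lambda'(p_2)>0>\lambda'(p_3)$ to obtain \eqref{unitarity}.

Suppose $s_{12}=0$ on $(0,i)$. If $s_{11}$ vanished at a point of $(0,i)$, then $f^-(\bar p_1)$ would annihilate $f^+(p_1)$ and $f^+(p_2)$. It would then be a multiple of $f^+(\bar p_3)$, contradicting \eqref{positivity}. Also $s_{11}(i)\neq0$ by \eqref{unitarity}, and $s_{11}\to1$ as $\rho\to\infty$. By compactness, $\tau_\star>0$. Finally, $f^+(p_2)$ and $\overline{f^-(\bar p_1)}$ each have one Taylor series in $\zeta-\frac\pi2$ that is valid both along the real line and along the upward half-line. The same then holds for $s_{12}$, so its Taylor series is zero.
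\end{proof}

\section{Brief overview of the proof}
In Sections \ref{aasec}--\ref{usec} we assume that there are no unstable modes and prove \eqref{expansion} and \eqref{twoterms}. For $t\le1$ these formulas follow from the rapid decay of $u$ and the flatness of the coefficients. We therefore fix $\tau_{\max}<\tau_1<\tau_2<\tau_\star$, and a point $(x,t)$ with $x$ large and $1\le t\le\tau_{\max}x$. Constants are independent of this point unless we say otherwise, and $O(x^{-\infty})$ means $O(x^{-N})$ for every $N$.

We first build eigenfunctions $\varphi$ from the initial data on $[\sqrt x,\infty)$ alone. They are not holomorphic, but they have no poles. We replace them by the $F_j$ only where the exponentials in \eqref{signature} grow. The result is a scalar function $n(p)$ with a negligible $\dbar$-derivative and a $2\times2$ jump on two real intervals, which can be approximated to any order. Section \ref{necsec} proves the converse statements and is independent of this construction, apart from its last subsection.

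\section{Almost analytic eigenfunctions}\label{aasec}
Let $X=\sqrt x$ and, for $\psi\in\mathcal S_{\lambda(p)}$, put
$$\|\psi\|_p=\sup_{y\ge X}\,|e^{-ipy}|\sum_{m=0}^2\langle p\rangle^{-m}|\partial_y^m\psi(y,0)| .$$

\begin{lemma}\label{philemma}
For $\mathsf d>0$ there is $\varphi(p)\in\mathcal S_{\lambda(p)}$, smooth in $p$, with the following properties. We write $\varphi_j=\varphi(p_j)$.
\begin{enumerate}[$(a)$]
\item $\|\varphi(p)\|_p\le C$, and $\varphi(p)$ is asymptotic to $e^{ipy}$ as $y\to+\infty$ at time $0$. If $p\in\mathcal T$, then $\varphi(p)=f^+(p)$.
\item If $\psi=\sum_ic_i\varphi_i$, then $|c_i|\le C\mathsf d^{-1/2}\|\psi\|_{p_j}e^{X\eta_{ij}}$.
\item $(\partial_{\bar p}\varphi)(p_j)=\sum_{i:\,\eta_{ij}>0}R^0_{ij}\varphi_i$, where $|R^0_{ij}|\le C_N(\mathsf d/x)^Ne^{X\eta_{ij}}$ for every $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi_0$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\mathcal V=\frac u2\partial_y+\frac{u_y}4+\frac{iv}{4\sqrt3}$ at time $0$, and let $\eta_i=\im(p_i-p)$. We solve
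\begin{align}\label{integraleq}
\varphi(y)=e^{ipy}+\int_X^\infty\sum_{i=1}^3\frac{e^{ip_i(y-y')}}{\lambda'(p_i)}\big(1_{y'<y}-\chi_0(y'\eta_i)\big)(\mathcal V\varphi)(y')\,dy',\qquad y\ge X.
\end{align}
A solution satisfies the first equation of \eqref{lax}, and so extends to an element of $\mathcal S_\lambda$.

We have $|e^{i(p_i-p)(y-y')}(1_{y'<y}-\chi_0(y'\eta_i))|\le Ce^2$. So where $\mathsf d$ is bounded below, the kernel and its first two $y$-derivatives are $O(\langle p\rangle^{m-2}e^{ip(y-y')})$, $m=0,1,2$. For small $\mathsf d$ we have $\max|\eta_i|\le C\mathsf d^{1/2}\le C\min|\lambda'(p_i)|$, and there are two cases. If $y'\max|\eta_i|\ge1$, then $|\lambda'(p_i)|^{-1}\le Cy'$. Otherwise all the cutoffs equal $1$, and the sum is $-1_{y'>y}$ times a second divided difference of $p\mapsto e^{ip(y-y')}$. In both cases the same bounds hold with an extra factor $y'^2$.

The integral operator therefore has norm $O(X^{-\infty})$ with respect to $\|\cdot\|_p$, and it maps into functions that are $o(e^{ipy})$. For $p\in\mathcal T$, \eqref{integraleq} is the Volterra equation of $f^+$. This proves $(a)$. The Wronskian of $\varphi_1,\varphi_2,\varphi_3$ equals the Vandermonde determinant of $ip_1,ip_2,ip_3$, as is seen at $y=+\infty$. Cramer's rule at $y=X$ gives $(b)$.

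Derivatives of the kernel with respect to $p$ and $\bar p$ only bring down powers of $y$ and $y'$, so $\varphi$ is smooth. The function $\partial_{\bar p}\varphi$ solves \eqref{integraleq} with $e^{ipy}$ replaced by
$$-\sum_i\frac{\partial_{\bar p}\eta_i}{\lambda'(p_i)}\,e^{ip_iy}\int_X^\infty e^{-ip_iy'}y'\chi_0'(y'\eta_i)(\mathcal V\varphi)(y')\,dy' .$$
The $i$th integrand vanishes unless $\eta_i>0$ and $\max(X,1/\eta_i)\le y'\le2/\eta_i$. By the rapid decay of the data, $\|\partial_{\bar p}\varphi\|_p\le C_N(\mathsf d/x)^N$. Also $\partial_{\bar p}\varphi=o(e^{ipy})$, so it has no component along $\varphi_i$ when $\eta_i\le0$. Now $(c)$ follows from $(b)$.
\end{proof}

\section{The $\dbar$-RH problem for $n$}
Define the sets
$$\mathsf K=\{\vartheta\ge\tfrac\pi2,\ \mathsf t(\zeta)\le\tau_1\},\qquad\mathsf K_3=\{\vartheta\ge\tfrac{5\pi}{12},\ \tau_1\cosh\rho\ge1\}.$$
Since $\mathsf t\le1/\cosh\rho$, the part of $\mathsf K_3$ with $\vartheta\ge\frac\pi2$ lies in $\mathsf K$. We call $\mathsf K$ the \emph{exceptional set} of the pair $\{1,2\}$, and $\mathsf K_3$ that of the pairs $\{1,3\}$ and $\{2,3\}$.

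In \eqref{signature}, the ratio $\cos2\omega_l/\cos\omega_l$ is at most $1$ for $l=1,2$, and is negative when $\vartheta<\frac{5\pi}{12}$. For $l=3$ it is negative when $\vartheta<\frac\pi2$. Hence, if $\eta_{ij}>0$ and $\zeta$ lies outside the exceptional set of $\{i,j\}$, then
\begin{align}\label{weights}
e^{X\eta_{ij}}|e^{\theta_i-\theta_j}|\le Ce^{-cx\eta_{ij}-c|p|}.
\end{align}
The term $-c|p|$ comes from $|\eta_{ij}|\ge\frac12|\sinh\rho|$ for the pairs containing $3$, and from $t\ge1$ for the pair $\{1,2\}$.

Choose a smooth function $\chi_3$, a product of an even function of $\rho$ and a function of $\vartheta$, that equals $1$ on $\mathsf K_3$ and is supported in $\{\vartheta>\frac{3\pi}8,\ \tau_2\cosh\rho>1\}$. On $\vartheta\ge\frac\pi2$, choose a smooth function $\chi$ that equals $1$ on $\mathsf K$, is supported in $\{\mathsf t<\tau_2\}$, equals $\chi_3$ on $\vartheta=\frac{2\pi}3$, is real for $\rho=0$, and satisfies $\dbar\chi=O(\rho^\infty)$. The last property is arranged by using an almost analytic extension near the real axis. Set $\chi=0$ for $\vartheta<\frac\pi2$.

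By Lemma \ref{slemma} and the definition of $\tau_\star$, the values of $|a|$ that occur below are bounded away from zero on the supports of the corresponding cutoffs. For $\rho>0$, define
$$\psi_1=\varphi_1,\qquad\psi_2=\varphi_2+\chi(F_2-\varphi_2),\qquad\psi_3=\varphi_3+\chi_3(F_3-\varphi_3).$$
For $\rho<0$, define
$$\psi_1=\varphi_1+\chi\gamma\varphi_2+\chi_3\beta_1\varphi_3,\qquad\psi_2=\varphi_2+\chi_3\beta_2\varphi_3,\qquad\psi_3=\varphi_3 .$$
Here $\gamma$ is the coefficient of $\varphi_2$ in $F_1$ if $\vartheta>\frac\pi2$, and $\gamma=0$ if $\vartheta<\frac\pi2$. The numbers $\beta_1,\beta_2$ are determined by requiring that $\varphi_1+\gamma\varphi_2+\beta_1\varphi_3$ and $\varphi_2+\beta_2\varphi_3$ lie in the annihilator $\mathcal W$ of $f^-(\bar p_3)$. For $\vartheta>\frac\pi2$, these two solutions are $F_1$ and $F_2$.

Define $\psi(p)$ by $\psi(p_j(\zeta))=\psi_j(\zeta)$. For $D=\partial_x^m\partial_t^l$, let $n_D(p)=e^{-\theta(p)}D\psi(p)$, evaluated at our point $(x,t)$; the parameter $X$ is not differentiated. We write $n$ when $D=1$.

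From now on $r_1,r_2$ stand for $\chi r_1,\chi r_2$. By Lemma \ref{slemma}, these are smooth functions of $\vartheta$ with compact support in $[\frac\pi2,\frac{2\pi}3)$. They are unchanged up to and slightly beyond $\vartheta_0$. For a function $g$ of $p$, write $\vec g(\zeta)=(g(p_1),g(p_2))$. Let $\mathcal G$ be the class of locally bounded functions $g$ that are $C^1$ off finitely many smooth arcs, and continuous where $\mathsf d>0$ except for the jump
\begin{align}\label{jump}
\vec g_+=\vec g_-V\quad\text{on }\rho=0,\qquad V=\begin{pmatrix}1&-r_1e^{-ix\phi}\\-r_2e^{ix\phi}&1+r_1r_2\end{pmatrix}.
\end{align}
The subscripts $\pm$ denote continuous boundary values from $\pm\rho>0$.

\begin{lemma}\label{nlemma}
The function $n_D$ belongs to $\mathcal G$, and for every $N$,
\begin{align}\label{dbarn}
|\partial_{\bar p}n_D(p)|\le C_Nx^{-N}\langle p\rangle^{-N}\max_j|n_D(p_j)| .
\end{align}
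As $p\to\infty$ in any direction, $n_D$ has the expansion of $e^{-\theta}Df^+$ that follows from \eqref{recover}.
\end{lemma}
\begin{proof}
\emph{Continuity.} On $\vartheta=\frac\pi3$ we have $\psi_j=\varphi_j$. On $\vartheta=\frac{2\pi}3$ we have $\psi_j=\varphi_j+\chi_3(F_j-\varphi_j)$ for both signs of $\rho$. So $\psi$ is continuous across the images of these lines.

On the boundary lines $\vartheta=\frac\pi2$ and $\rho=0$ of the quarter $\vartheta>\frac\pi2$, $\rho>0$, equation \eqref{s1j} gives $F_2=\varphi_2-(s_{12}/s_{11})\varphi_1$. On $\vartheta=\frac\pi2$, $\rho<0$, pairing $F_1$ with $f^+(\bar p_2)$ shows that $\gamma$ is a multiple of $\overline{s_{12}(e^{i\bar\zeta})}$. Since there are no unstable modes, $\psi$ is continuous across $\vartheta=\frac\pi2$.

On $\rho=0$ we have $\chi_3=0$, and \eqref{fminus} gives $\chi\gamma=r_2$. Thus $(\psi_1,\psi_2)_+=(\varphi_1,\varphi_2-r_1\varphi_1)$ and $(\psi_1,\psi_2)_-=(\varphi_1+r_2\varphi_2,\varphi_2)$, which is \eqref{jump}.

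\emph{The $\dbar$-derivative.} Let $\dbar=\partial_{\bar\zeta}$. Passing between $\zeta$ and $p$ costs only powers of $\langle p\rangle/\mathsf d$. We have $(\psi_1,\psi_2,\psi_3)=(\varphi_1,\varphi_2,\varphi_3)\mathcal N$, where $\mathcal N$ is unipotent for the ordering by imaginary parts and $|\mathcal N_{ij}|\le Ce^{X\eta_{ij}}$. This bound follows from Lemma \ref{philemma}$(b)$; for $\beta_j$, evaluate the pairing at $(X,0)$. Bounds of this form are preserved by products and by inversion.

Since $F_j$ and $\mathcal W$ are holomorphic, the $\dbar$-derivatives of the coefficients of $F_j$ and of $\beta_j$ obey the bound of Lemma \ref{philemma}$(c)$. Hence $\dbar\psi_j=\sum_{i:\,\eta_{ij}>0}R_{ij}\psi_i$, with
$$|R_{ij}|\le C_N\langle p\rangle\big((\mathsf d/x)^N+|\dbar\chi|+|\dbar\chi_3|\big)e^{X\eta_{ij}} .$$
The term $\dbar\chi_3$ is absent from $R_{12}$ and $R_{21}$.

Each $R_{ij}$ vanishes on the exceptional set of $\{i,j\}$. Indeed, for $\rho>0$ we have $\psi_2=F_2$ on $\mathsf K$ and $\psi_3=F_3$ on $\mathsf K_3$. For $\rho<0$ we have $\psi_1\equiv F_1$ modulo $\psi_3$ on $\mathsf K$, and $\psi_1,\psi_2$ span $\mathcal W$ on $\mathsf K_3$.

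Elsewhere \eqref{weights} applies. On the support of $\dbar\chi$, all $|\eta_{ij}|$ are at least $c|\rho|$, and $|\rho|^Ne^{-cx|\rho|}=O(x^{-N})$. On the support of $\dbar\chi_3$, both $|\eta_{13}|$ and $|\eta_{23}|$ are at least $c$. This proves \eqref{dbarn}.

\emph{Behavior at infinity.} For large $|\rho|$ all the $F_j$ exist, and $\psi_j=\sum_i\mathcal N'_{ij}F_i$ with $\mathcal N'$ unipotent and $|\mathcal N'_{ij}|\le Ce^{X\eta_{ij}}$. For the reasons just given, the off-diagonal entries of $\mathcal N'$ vanish on their exceptional sets. By \eqref{weights}, $n_D$ grows at most polynomially in $p$, with a constant depending on $(x,t)$. By \eqref{dbarn}, $n_D$ is then the sum of a polynomial and the Cauchy transform of a rapidly decaying measure. So it has a single expansion valid in all directions. On the positive imaginary axis $\psi=f^+$, which identifies this expansion.
\end{proof}

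\section{Global parametrix}
Extend $r_1,r_2$ to smooth functions of $\zeta$ with $\dbar r_j=O(\rho^\infty)$, supported in $\vartheta\ge\frac\pi2$ and in a thin neighborhood of the real axis. Extend $\nu=-\frac1{2\pi}\ln(1+r_1r_2)$ accordingly, and let $\hat r_j=r_j/(1+r_1r_2)$. Define
\begin{align}\label{deltadef}
\delta(p)=\exp\bigg(i\int_{\pi/2}^{\vartheta_0}\nu(\vartheta)\,d\ln\frac{p_2(\vartheta)-p}{p_1(\vartheta)-p}\bigg),\qquad\Delta=\diag(\delta(p_1),\delta(p_2)).
\end{align}
The functions $\delta^{\pm1}$ are bounded because $\nu$ is real and smooth. For $\vartheta<\vartheta_0$ we have $\Delta_+=\Delta_-\diag((1+r_1r_2)^{-1},1+r_1r_2)$. As $p\to\infty$,
\begin{align}\label{deltainfty}
\delta(p)=1-\frac ip\int_{\pi/2}^{\vartheta_0}\nu(\vartheta)\cos\vartheta\,d\vartheta+O(p^{-2}).
\end{align}

Put $w=\zeta-\vartheta_0$ and $R=x^{-1/3}$. Let $\chi_L$ be a smooth function of $\arg w$ that equals $1$ near the real axis and vanishes for $|\rho|\ge|\vartheta-\vartheta_0|$. Define $\mathcal L$ by the table
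\begin{align}\label{lens}
\begin{array}{c|cc}&\vartheta<\vartheta_0&\vartheta>\vartheta_0\\\hline
\rho>0&I-\chi_L\hat r_2e^{ix\phi}E_{21}&I-\chi_Lr_1e^{-ix\phi}E_{12}\\
\rho<0&I+\chi_L\hat r_1e^{-ix\phi}E_{12}&I+\chi_Lr_2e^{ix\phi}E_{21}\end{array}
\end{align}
where $E_{ij}$ are the matrix units, and set $\Pout=\Delta\mathcal L$. Multiplying out shows that $\Pout_+=\Pout_-V$.

We have $\im\phi=\sinh\rho\,(\phi'(\vartheta)+O(\rho^2))$, and $\phi''\le-\frac{\sqrt3}2$ on $[\frac\pi2,\frac{2\pi}3]$. So the exponentials in \eqref{lens} are bounded by $e^{-cx|\rho||w|}$ on the supports of their coefficients. It follows that $(\Pout)^{\pm1}$ is bounded. It also follows that $\dbar\Pout$, which has compact support, is $O(x^{-\infty})$ for $|w|\ge R$.

\section{Local parametrix near $k_1$}
Define a conformal map $Z$ near $\vartheta_0$ by $\phi=\phi(\vartheta_0)-Z^2/2$ and $Z'(\vartheta_0)=\sqrt\kappa$, and let $z=\sqrt xZ$. With $\sigma_3=\diag(1,-1)$, put
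$$B=\Delta z^{i\nu(\zeta)\sigma_3}=\diag\big(b_1x^{i\nu(\zeta)/2},\,b_2x^{-i\nu(\zeta)/2}\big).$$
The functions $\ln b_j$ are independent of $x$, smooth in $(\zeta,\tau)$ near $w=0$, and satisfy $\dbar b_j=O(\rho^\infty)$. To see this, note that $p_j'(\vartheta')/(p_j(\vartheta')-p_j(\zeta))-1/(\vartheta'-\zeta)$ is analytic. Moreover, for a fixed $\vartheta_-<\frac\pi2$,
$$\int_{\vartheta_-}^{\vartheta_0}\frac{\nu(\vartheta')\,d\vartheta'}{\vartheta'-\zeta}=\nu(\zeta)\ln\frac{w}{\zeta-\vartheta_-}+\int_{\vartheta_-}^{\vartheta_0}\frac{\nu(\vartheta')-\nu(\zeta)}{\vartheta'-\zeta}\,d\vartheta' ,$$
and the last integrand is smooth and almost analytic in $\zeta$.

For $|w|\le2R$, define
$$\Pin=B\,\mathsf M\big(z;\,r_1(\zeta)e^{-ix\phi(\vartheta_0)},\,r_2(\zeta)e^{ix\phi(\vartheta_0)}\big),$$
where $\mathsf M$ is the solution of the model problem in Appendix \ref{app}.

\begin{lemma}\label{locallemma}
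We have $\Pin_+=\Pin_-V$. The matrices $(\Pin)^{\pm1}$ are bounded, and $\dbar\Pin=O(x^{-\infty})$. For $R\le|w|\le2R$,
\begin{align}\label{matching}
J:=\Pin(\Pout)^{-1}\sim I+\sum_{j\ge1}x^{-j/2}w^{-j}J_j(w),
\end{align}
where each $J_j$ is a formal power series in $w$. For even $j$, $J_j$ is diagonal and independent of $x$. For odd $j$ it is off-diagonal, and $(J_j)_{21}$ and $(J_j)_{12}$ are $e^{i\alpha_0}$ and $e^{-i\alpha_0}$ times series whose coefficients of $w^l$ are polynomials in $\ln x$ of degree at most $l$. All coefficients are smooth in $\tau$ and flat at $\tau=0$.
\end{lemma}
\begin{proof}
The jump of $\mathsf M$ holds for each value of its parameters, so the jump of $\Pin$ is exact. In the disk, $\im\nu=O(R)$, so $z^{\pm i\nu}$ is bounded for $|z|\ge1$, and $x^{\pm i\nu}$ is bounded. This gives the bounds. The only nonholomorphic dependence is through $r_j$ and $b_j$, whose $\dbar$-derivatives are $O(R^\infty)$.

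On the annulus, $|z|\asymp x^{1/6}$, and \eqref{Masymptotics} gives $J\sim B(I+\sum_j\mathsf M_jz^{-j})B^{-1}$. Replace the almost analytic functions by their Taylor series in $w$, and expand $x^{\pm i(\nu(\zeta)-\nu_0)}$. The flatness holds because $\mathsf M_j$ vanishes when both its parameters do, $r_1$ and $r_2$ are flat at $\frac\pi2$, and $\vartheta_0=\frac\pi2$ when $\tau=0$.
\end{proof}

\section{The $n\to\hat n$ transformation}
Let $\chi_R$ equal $1$ for $|w|\le R$ and $0$ for $|w|\ge2R$, with $\nabla\chi_R=O(1/R)$. Put $P=\chi_R\Pin+(1-\chi_R)\Pout$. Then $P_+=P_-V$, and $P^{\pm1}$ is bounded. For $g\in\mathcal G$, define $\hat g$ by
$$(\hat g(p_1),\hat g(p_2))=\vec g\,P^{-1},\qquad\hat g(p_3)=g(p_3)/\delta(p_3).$$
This is consistent on the boundary of the strip, where $P=\Delta$, and $\hat g$ has no jumps.

\begin{lemma}\label{stability}
Let $g\in\mathcal G$ tend to $0$ at infinity. Then $\|g\|_\infty\le C\|\langle p\rangle^2\partial_{\bar p}g\|_\infty$. For $j\geq1$, the coefficient of $p^{-j}$ in $g$ at infinity is at most $C_j\|\langle p\rangle^{j+2}\partial_{\bar p}g\|_\infty$.
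\end{lemma}
\begin{proof}
The function $\hat g$ is the Cauchy transform of $\partial_{\bar p}\hat g$. By \eqref{matching}, $\dbar P=O(x^{-1/6}/R)$ on the annulus $R\le|w|\le2R$. Elsewhere $\dbar P$ is $O(x^{-\infty})$ and has compact support. Thus $\|\hat g\|_\infty\le C\|\langle p\rangle^2\partial_{\bar p}g\|_\infty+Cx^{-1/6}\|\hat g\|_\infty$, which gives the first claim. The second follows from the Cauchy--Pompeiu formula in $|p|\ge1$.
\end{proof}

We now construct an approximation of $n$. We look for rational functions $H_j(p)$, vanishing at infinity and with poles only at $p_1(\vartheta_0)$ and $p_2(\vartheta_0)$, and for row vectors $G_j(w)$ of formal power series, such that $G_0=(1,1)$ and
\begin{align}\label{recursion}
\vec H_j-G_j=\sum_{m=1}^jw^{-m}G_{j-m}J_m,\qquad j\ge1 .
\end{align}
The principal part of the right-hand side determines $H_j$, and then $G_j$ is determined.

By induction, $H_j$ has poles of order at most $j$, and $H_j$ and $G_j$ involve only the harmonics $e^{im\alpha_0}$ with $|m|\le j$ and $m\equiv j \bmod 2$. The coefficient of $w^l$ in \eqref{recursion} has degree at most $j+l$ in $\ln x$. In particular, $H_j$ has degree at most $j-1$ in $\ln x$. All coefficients are smooth in $\tau$ and flat at $0$.

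\begin{lemma}\label{n1lemma}
Let $c_j$ be the sum of the residues of $H_j$. Then
\begin{align}\label{n1expansion}
n_1(x,t)\sim-i\int_{\pi/2}^{\vartheta_0}\nu(\vartheta)\cos\vartheta\,d\vartheta+\sum_{j\ge1}\frac{c_j}{x^{j/2}},
\end{align}
uniformly for $1\le t\le\tau_{\max}x$. This expansion may be differentiated termwise.
\end{lemma}
\begin{proof}
Let $H=1+\sum_{j\le K}x^{-j/2}H_j$, and let $G=\sum_{j\le K}x^{-j/2}G_j$ with each $G_j$ truncated at degree $K$. Define $n^{\rm app}\in\mathcal G$ by
$$\vec n^{\,\rm app}=\chi_RG\Pin+(1-\chi_R)\vec H\Pout,\qquad n^{\rm app}(p_3)=H(p_3)\delta(p_3).$$
On the annulus, both $x^{-1/2}/|w|$ and $|w|\ln x$ are $O(x^{-1/6})$. So \eqref{recursion} gives $\vec H-GJ=O(x^{-K/7})$ there. Thus $\partial_{\bar p}n^{\rm app}$ has compact support and is $O(x^{1/3-K/7})$.

Apply Lemma \ref{stability} to $g=n-n^{\rm app}$, using \eqref{dbarn} and $\|n\|_\infty\le C+\|g\|_\infty$. We find that $g$ and its coefficient of $1/p$ are $O(x^{1/3-K/7})$. Since $K$ is arbitrary, \eqref{deltainfty} gives \eqref{n1expansion}.

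We next show that every derivative $Dn_j$ is bounded, by induction on the order of $D$. The polynomial part $Q$ of $n_D$ involves only derivatives of lower order of the functions in \eqref{recover}, so its coefficients are bounded. Apply Lemma \ref{stability} and \eqref{dbarn} to $n_D-\chi_\infty Q$, where $\chi_\infty$ is a cutoff that vanishes for $|p|\le1$ and equals $1$ for $|p|\ge2$. This shows that the coefficient of $p^{-j}$ in $n_D$ is bounded. That coefficient is $Dn_j$ plus derivatives of lower order, which completes the induction.

A remainder of sufficiently high order in \eqref{n1expansion} is therefore $O(x^{-N})$ and has bounded derivatives. All this also holds for a slightly larger $\tau_{\max}$. By interpolation on unit squares, each derivative of the remainder is $O(x^{-N/2})$.
\end{proof}

\section{Asymptotics of $u$}\label{usec}
At fixed $t$, we have $\partial_x\tau=-\tau/x$ and $\partial_x(x\phi(\vartheta_0))=\xi$. Substituting \eqref{n1expansion} into \eqref{recover} gives an expansion of the form \eqref{expansion}. To obtain the stated error, expand to a much higher order and use the flatness of the omitted coefficients. The same argument gives $\mathcal J=O(x^{-1/2})$ in the sector. This proves $(a)\Rightarrow(b)$ and $(a)\Rightarrow(c)$ in Theorem \ref{th1}.

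It remains to compute the first two terms. Let $p_j'=p_j'(\vartheta_0)$. Then $p_2'/p_1'=\tilde r$, $12p_1'p_2'=-1-2\cos2\vartheta_0$, and $p_2(\vartheta_0)-p_1(\vartheta_0)=\xi$. By \eqref{recursion}, the residues of $H_1$ at $p_1(\vartheta_0)$ and $p_2(\vartheta_0)$ are
$$d_1=\frac{p_1'}{\sqrt\kappa}\frac{B_{22}}{B_{11}}(\mathsf M_1)_{21},\qquad d_2=\frac{p_2'}{\sqrt\kappa}\frac{B_{11}}{B_{22}}(\mathsf M_1)_{12},$$
evaluated at $w=0$. Integrate by parts in \eqref{deltadef} and let $w\downarrow0$. This gives $|B_{11}|=|B_{22}|=1$ and
$$\arg\frac{B_{22}}{B_{11}}=\nu_0\ln\frac{p_1'p_2'}{x\kappa\xi^2}-\mathcal I,$$
where $\mathcal I$ is the integral in the definition of $\alpha$. Use \eqref{mu} and $\arg\Gamma(1+i\nu_0)=\arg\Gamma(i\nu_0)-\frac\pi2$ to obtain
$$d_1=\frac A{12\xi}e^{i\alpha},\qquad d_2=-\bar d_1 .$$
The term $c_1=d_1+d_2$ thus contributes $Ax^{-1/2}\cos\alpha$ to $u$, up to the error in \eqref{twoterms}.

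For $j=2$, the harmonics $e^{\pm2i\alpha_0}$ in \eqref{recursion} arise only from multiplying the regular parts $d_1/(p_2-p_1(\vartheta_0))$ and $d_2/(p_1-p_2(\vartheta_0))$ in $G_1$ by $w^{-1}J_1$. They give simple poles with residues $d_1^2/\xi$ and $-d_2^2/\xi$. Their contribution to $u$ is $A^2\cos2\alpha/(6\xi^2x)$. The nonoscillating part of $c_2/x$ gains a factor $1/x$ when differentiated, and is absorbed by the error.

Finally, $\partial_\tau\vartheta_0=-\cos2\vartheta_0/\kappa$ and $\tau\cos2\vartheta_0=\cos\vartheta_0$. So the integral in \eqref{n1expansion} contributes
$$-\frac{6\nu_0\cos^2\vartheta_0}{\kappa x}=\frac{\tau^2A^2}{2(1-\tau^2)x}.$$
This proves \eqref{twoterms}.

\section{Necessity of the absence of unstable modes}\label{necsec}
We now drop the assumption on $s_{12}$, and $X$ is no longer tied to $x$.

\subsection{Eigenfunctions along a ray}
Along the ray $x=ct$, the coordinates of a solution of \eqref{lax} satisfy
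$$\dot Y=\big(\diag(\Theta_1,\Theta_2,\Theta_3)+O(\mathcal J)\big)Y,\qquad\Theta_j=\theta(c,1,p_j),$$
uniformly where $\mathsf d$ is bounded below. This follows by eliminating higher $x$-derivatives with the first equation of \eqref{lax}. The exponents $\mu_j=\re\Theta_j$ satisfy
\begin{align}
\mu_1-\mu_2&=\sinh\rho\,\big(c\cos\vartheta-\cosh\rho\cos2\vartheta\big),\label{gap1}\\
\mu_3-\mu_2&=\sinh\rho\,\big(c\cos(\vartheta-\tfrac\pi3)+\cosh\rho\cos(2\vartheta-\tfrac{2\pi}3)\big).\label{gap3}
\end{align}

We shall use the following \emph{cone principle}. Suppose that $\mu_1-\mu_2$ and $\mu_3-\mu_2$ are at least $\Lambda$. The vector $\varpi=(Y_1,Y_3)/Y_2$ satisfies a Riccati equation. If the perturbation is small compared with $\Lambda$, then the backward flow preserves any given ball $|\varpi|\le C_0$, contracts it at rate $\Lambda/2$, and drives it to within $O(\text{perturbation}/\Lambda)$ of $0$. The same holds for $2\times2$ systems and, by duality, for planes.

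The reflected pair $(u(-x,t),-v(-x,t))$ also solves \eqref{system}. Under this reflection, $f^-(\bar p_1(\zeta))$ becomes $f^+(p_2(\pi-\bar\zeta))$, $c$ becomes $-c$, and $(\mu_1,\mu_2)$ becomes $(-\mu_2,-\mu_1)$. So every statement about $f^+(p_2)$ has a reflected version for $f^-(\bar p_1)$.

\begin{lemma}\label{largelemma}
Given $c$, there are $\epsilon,r_0,C>0$ with the following property. Let $r\ge r_0$ and $1\le T\le\infty$, and suppose that $\mathcal J(ct,t)\le r$ for $0\le t<T$. Let $p=p_2\in\mathcal T$, with $|p|=r$ and $0<\arg p\le\frac{3\pi}8$. If $T<\infty$, suppose also that $\arg p\ge\frac\pi5$. Then the coordinates of $f^+(p)$ satisfy
$$|Y(t)|\le Ce^{(\mu_2+Cr)t},\qquad0\le t<\epsilon T .$$
\end{lemma}
\begin{proof}
In the domain $\frac r2<|p|<2r$, $\frac\pi8<\arg p<\frac{2\pi}5$, both gaps are at least a constant times $r^2$. Let $\ell$ be the solution with $\varpi(T)=0$ and $Y_2(0)=1$; for $T=\infty$, take the limit of such solutions. By the cone principle, $\ell$ is holomorphic in $p$, and its coordinates are at most $Ce^{(\mu_2+Cr)t}$. Let $g(p)$ be the coordinate vector at $t=0$ of $f^+-Y_2(0)\ell$, where $Y$ refers to $f^+$. It is bounded and holomorphic on the part of the domain that lies in $\mathcal T$.

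For $\frac{7\pi}{20}\le\arg p<\frac{2\pi}5$ we have $\im\lambda<0$. By \eqref{positivity},
$$[f^+,f^+]=-2\im\lambda\int_x^\infty|f^+|^2dx'>0$$
at every point $(x,t)$. The other two roots lie in the lower half-plane. So \eqref{positivity} for $u=v=0$, together with scaling, shows that the form is at most $-c'r^2|Y|^2$ on the plane $Y_2=0$, for some $c'>0$. The term $\frac u2|\psi|^2=O(r|Y|^2)$ does not affect this. Hence $f^+$ satisfies $|\varpi|\le C_0$ for all $t<T$, and the cone principle gives $|g|\le Ce^{-c'r^2T}$ in this subsector.

If $T=\infty$, then $g\equiv0$ by analytic continuation. If $T<\infty$, the two-constants theorem gives $|g|\le Ce^{-c''r^2T}$ at the points in the statement. Since no solution grows faster than $e^{Cr^2t}$, the lemma follows for small $\epsilon$.
\end{proof}

Now suppose that $\mathcal J\to0$ along the ray. We use two standard facts \cite[Chapter IV]{Coppel}. First, if the $\mu_j$ are distinct, then every nonzero solution has a \emph{type} $j$: the vector $Y/Y_j$ tends to the $j$th unit vector and $t^{-1}\ln|Y|\to\mu_j$. Second, where one exponent is strictly the smallest, the solutions with that exponent form a line that depends holomorphically on $\lambda$. Likewise, where one exponent is strictly the largest, the solutions of slower growth form a holomorphic plane.

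\begin{lemma}\label{raylemma}
Suppose that $\mathcal J(ct,t)\to0$. Let $\frac\pi3\le\vartheta\le\frac\pi2$ and $\rho>0$. If the $\mu_j$ are distinct and $\mu_2<\mu_1$, then $f^+(p_2)$ has type $2$.
\end{lemma}
\begin{proof}
Move down the vertical line through $\zeta$, starting at $\rho=+\infty$. The brackets in \eqref{gap1} and \eqref{gap3} increase with $\rho$. So $\mu_2<\mu_1$ all the way down to $\zeta$, and $\mu_3-\mu_2$ changes sign at most once.

For large $\rho$, Lemma \ref{largelemma} shows that $f^+(p_2)$ spans the line of smallest exponent. By analytic continuation this persists as long as $\mu_2<\mu_3$. When $\vartheta=\frac\pi2$, the continuation takes place in a one-sided neighborhood of the line.

Suppose that $\mu_3-\mu_2$ changes sign above $\zeta$. This forces $\vartheta>\frac\pi3$, because $\mu_1=0$ and $\mu_3=-\mu_2$ when $\vartheta=\frac\pi3$. From slightly above the crossing down to $\zeta$, the exponent $\mu_1$ is strictly the largest. By continuation, $f^+(p_2)$ stays in the plane of slower growth, so it has type $2$ or $3$ at $\zeta$. Type $3$ would give
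$$[f^+,f^+]/|f^+|^2\to-\im\lambda/\im p_3>0.$$
This is impossible, since $[f^+,f^+]<0$ by \eqref{positivity}.
\end{proof}

\begin{proof}[Proof of $(c)\Rightarrow(a)$ and of the last claim in Theorem \ref{th1}]
For $\vartheta=\frac\pi2$ we have $\mu_1-\mu_2=\sinh\rho\cosh\rho>0$, and the exponents are distinct except at finitely many points. Evaluate the constant \eqref{s1j} along the ray. Lemma \ref{raylemma} and its reflection give
$$|s_{12}|\le e^{(\mu_2-\mu_1+o(1))t}\to0.$$
By continuity, $s_{12}=0$ on all of $(0,i)$. If $\mathcal J$ is only bounded, the same argument works for large $\rho$, with Lemma \ref{largelemma} in place of Lemma \ref{raylemma}.
\end{proof}

\subsection{Decay in a sector}
Condition $(b)$ involves neither $v$ nor any derivatives. The next lemma supplies most of the missing information.

\begin{lemma}\label{reglemma}
Suppose that $u\to0$ in the sector $0\le t\le\tau'x$, and let
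$$M(x)=x^{-1}+\sup\{|u(x',t')|:x'\ge x/2,\ 0\le t'\le\tau'x'\}.$$
In every smaller sector, $\nabla v$ and each derivative of $u$ are $O(M(x))$, and $v=O(M(x)\ln x)$.
\end{lemma}
\begin{proof}
For $t\le2$ this is clear. For $t\ge2$, write \eqref{boussinesq} as $u_{tt}-u_{xxxx}=(u+u^2)_{xx}$. On a unit square, $u$ is the convolution of a cutoff of $u+u^2$ with $\frac12(4\pi|t|)^{-1/2}e^{-x^2/(4|t|)}$, plus a solution of the hypoelliptic equation $u_{tt}=u_{xxxx}$. Iterating the parabolic Schauder estimates bounds all derivatives of $u$. Then $\nabla v=(u_t,h_x)$, where $h=u+u^2+u_{xx}$, is bounded as well.

Let $\beta$ be a smooth function of unit mass supported in $[0,1]^2$, and put
$$\mathsf v(L)=\iint v(x+Lx',t+Lt')\beta(x',t')\,dx'dt',\qquad0\le L\le\epsilon x.$$
Differentiate in $L$, insert $\nabla v=(u_t,h_x)$, and integrate by parts when $L\geq1$. This gives $|\mathsf v'(L)|\le CM\min(1,1/L)$. Inserting $v=v(\cdot,0)+\partial_x\int_0^th$ and integrating by parts gives $\mathsf v(\epsilon x)=O(M)$. Hence $v(x,t)=\mathsf v(0)=O(M\ln x)$.
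\end{proof}

\begin{proof}[Proof of $(b)\Rightarrow(a)$]
Choose $\tau>0$ such that Lemma \ref{reglemma} applies in the sector $t\le\tau x$. Let $c=1/\tau$ and $z_X=(X,\tau X)$. We do not know that $v$ is bounded, so we absorb it into the spectral parameter.

For $\im\lambda>0$, let $\tilde\zeta=\tilde\vartheta+i\tilde\rho$ be the point of the strip corresponding to $\lambda+v(x,t)/(4\sqrt3)$. Let $\tilde Y$ be the coordinates with respect to the roots $p_j(\tilde\zeta)$. If $\im\lambda$ is bounded below, then so is $\tilde\rho$. Both equations \eqref{lax} for $\tilde Y$ are then diagonal up to terms that are $o(1)$ as $x\to\infty$, uniformly in the sector and in $\lambda$.

Let $W\subset\mathcal S_\lambda$ be the plane of solutions that decay as $x\to+\infty$. It is holomorphic in $\lambda$, being the annihilator of $f^+(\bar p_3)$. At $\tilde\zeta$ we have $\eta_{13},\eta_{23}\ge\frac12\sinh\tilde\rho$. So the cone principle on horizontal half-lines shows that $\tilde Y_3=o(1)\tilde Y_1+o(1)\tilde Y_2$ on $W$. Consequently, $\varpi=\tilde Y_1/\tilde Y_2$ satisfies a scalar Riccati equation on $W$, with perturbation $o(1)$. By \eqref{gap1}, its gap in the direction $(c',1)$, $c'\ge0$, is at least
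\begin{align}\label{frozengap}
\tfrac12\sinh\tilde\rho\,(\cosh\tilde\rho-c'),
\end{align}
whatever the value of $v$. Let $E_X(\lambda)\subset W$ be the line with $\varpi=0$ at $z_X$. It is holomorphic in $\lambda$.

\emph{Step 1: large $\lambda$.} If $\im\lambda\ge\lambda_1$ with $\lambda_1$ large, then \eqref{frozengap} is large for $c'=c$. By the cone principle along the ray, $E_X$ converges as $X\to\infty$ to a holomorphic line $E$. This line satisfies $|\varpi|\le1$ at $z_X$ for all $X\ge X_0$. Let $\psi\in E$ have $\tilde Y_2=1$ at $z_{X_0}$, and put
$$G(\lambda)=[\psi,f^-(\bar p_1)]\,e^{\theta(z_{X_0},p_1)},\qquad\im\lambda\ge\lambda_1,\quad\re\lambda\ge0.$$
Evaluating at $z_{X_0}$ shows that $G$ is holomorphic and polynomially bounded.

Let $\arg\lambda=\frac{3\pi}8$, $r=|p_1|$, and $T=e^{\sqrt r}$. For large $r$ and $t\le T$ we have $\mathcal J\le r$ on the ray, and the exponents at $\tilde\zeta$ and $\zeta$ differ by $O(1)$. Thus the coordinates of $\psi$ are at most $e^{Cr^2+(\mu_2+C)t}$. The reflection of Lemma \ref{largelemma} applies, because $\arg(-\bar p_1)\to\frac{5\pi}{24}$. It bounds the coordinates of $f^-(\bar p_1)$ by $Ce^{(-\mu_1+Cr)t}$ for $t<\epsilon T$. Since $\mu_1-\mu_2$ is of order $r^2$, evaluating the pairing at $t=\epsilon T/2$ gives $|G|\le\exp(-e^{\sqrt r})$. By the Phragm\'en--Lindel\"of principle, $G\equiv0$. So $E$ annihilates $f^-(\bar p_1)$.

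\emph{Step 2: continuation along the imaginary axis.} Let $\lambda$ range over a compact subset of the upper half-plane. In the direction of the ray, \eqref{frozengap} is bounded below. Hence, for large $X$ and $X\le X'\le X+1$, both $E_X$ and $E_{X'}$ have $|\varpi|\le1$ at $z_X$.

In the vertical direction, \eqref{frozengap} is at least a positive constant. Flow down from $z_X$ to $(X,0)$. There both lines have $\varpi=o(1)$, and their distance is $O(e^{-\epsilon' X})$ for some $\epsilon'>0$. On $t=0$ the potentials decay rapidly. So transport from $(X,0)$ to $(0,0)$ multiplies distances between lines of $W$ by at most $Ce^{|\eta_{12}|X}$.

Since $\eta_{12}=0$ on the imaginary axis, $E_X$ converges locally uniformly in a neighborhood of the whole positive imaginary axis. This continues $E$ holomorphically to that neighborhood. On the axis itself the transport has bounded distortion, so $E$ has $\varpi\to0$ at $(X,0)$ as $X\to\infty$. This means that $E=\C f^+(p_2)$ there.

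By Step 1 and analytic continuation, $E$ annihilates $f^-(\bar p_1)$ immediately to the right of the axis, and by continuity also on the axis. In view of \eqref{s1j}, $s_{12}=0$ on $(0,i)$. This completes the proof of Theorem \ref{th1}.
\end{proof}

\subsection{Optimality of $\tau_\star$}
Suppose that there are no unstable modes, that $\tau_\star<1$, and that $\sqrt x\,u$ is bounded for $\tau\le\tau'$, where $\tau'>\tau_\star$. The infimum defining $\tau_\star$ is attained at a zero $\zeta$ of $s_{11}$.

If $\rho=0$, then \eqref{unitarity} shows that $|r_1(k_1)|\to\infty$ as $\tau\uparrow\tau_\star$. Thus $A(\tau)\to\infty$, which contradicts \eqref{twoterms}.

If $\rho>0$, choose $c$ with $\tau_\star<1/c<\tau'$ such that the $\mu_j$ are distinct at $\zeta$. Then $\mu_2<\mu_1$ by \eqref{gap1}. By Lemma \ref{reglemma}, $\mathcal J\to0$ uniformly for $x\ge ct$. By the reflection of Lemma \ref{raylemma}, the Cauchy data $(\psi,\psi_x,\psi_{xx})$ of $f^-(\bar p_1)$ on the ray become proportional to $(1,i\bar p_1,-\bar p_1^2)$. By the cone principle on horizontal half-lines, those of $f^+(p_1)$ become proportional to $(1,ip_1,-p_1^2)$. The pairing of these two vectors tends to $-\lambda'(p_1)\ne0$. Hence $s_{11}\ne0$ at $\zeta$, a contradiction. This completes the proof of Theorem \ref{th2}.

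\appendix
\section{Model RH problem}\label{app}
We recall the parabolic cylinder model of Its \cite{Its}, in a form that displays its dependence on the parameters. Let $(q_1,q_2)$ lie in a small complex neighborhood of a compact set on which $q_1q_2\ge0$. Put $\nu=-\frac1{2\pi}\ln(1+q_1q_2)$ and
\begin{align}\label{mu}
m_{12}=\frac{e^{\frac{\pi\nu}2-\frac{\pi i}4}\Gamma(1-i\nu)}{\sqrt{2\pi}}\,q_1,\qquad m_{21}=\frac{e^{\frac{\pi\nu}2-\frac{3\pi i}4}\Gamma(1+i\nu)}{\sqrt{2\pi}}\,q_2 ,
\end{align}
so that $m_{12}m_{21}=\nu$. Let $(c,d)=(e^{-\pi i/4},e^{-3\pi i/4})$ for $\im z>0$, and $(c,d)=(e^{3\pi i/4},e^{\pi i/4})$ for $\im z<0$. With $D_a$ the parabolic cylinder function, define
$$\mathsf M(z;q_1,q_2)=\begin{pmatrix}c^{i\nu}D_{-i\nu}(cz)&m_{12}d^{1-i\nu}D_{i\nu-1}(dz)\\m_{21}c^{1+i\nu}D_{-i\nu-1}(cz)&d^{-i\nu}D_{i\nu}(dz)\end{pmatrix}e^{-\frac{iz^2}4\sigma_3}.$$

\begin{lemma}
The matrix $\mathsf M$ is holomorphic in $(z,q_1,q_2)$ in each closed half-plane, has determinant $1$, and satisfies
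$$\mathsf M_+=\mathsf M_-\begin{pmatrix}1&-q_1e^{iz^2/2}\\-q_2e^{-iz^2/2}&1+q_1q_2\end{pmatrix},\qquad z\in\R.$$
Let $\mathcal L$ be given by \eqref{lens}, with $w$, $r_j$, $x\phi$ replaced by $z$, $q_j$, $-z^2/2$. Then, uniformly as $z\to\infty$,
\begin{align}\label{Masymptotics}
\mathsf M\mathcal L^{-1}z^{i\nu\sigma_3}\sim I+\sum_{j\ge1}\mathsf M_jz^{-j},\qquad\mathsf M_1=\begin{pmatrix}0&m_{12}\\m_{21}&0\end{pmatrix}.
\end{align}
For even $j$, $\mathsf M_j$ is diagonal, and its entries are polynomials in $\nu$ that vanish at $\nu=0$. For odd $j$, it is off-diagonal, and its entries are $m_{12}$ and $m_{21}$ times polynomials in $\nu$. The choice of the angular cutoff in $\mathcal L$ changes the left-hand side of \eqref{Masymptotics} only by exponentially small terms.
\end{lemma}
\begin{proof}
In both half-planes, $\Psi=\mathsf Me^{iz^2\sigma_3/4}$ solves $\Psi'=\frac i2(z\sigma_3+\mathsf M_1\sigma_3-\sigma_3\mathsf M_1)\Psi$. So $\Psi_-^{-1}\Psi_+$ is constant. Its off-diagonal entries follow from $\operatorname{Wr}(D_a(z),D_a(-z))=\sqrt{2\pi}/\Gamma(-a)$. Its $(1,1)$ entry and its determinant follow from the limit $z\to+\infty$. Away from the real axis, \eqref{Masymptotics} is the standard expansion of $D_a(z)$ for $|\arg z|<\frac{3\pi}4$. Near the real axis, use the jump relation to express the affected column through the columns from the other half-plane, for which that expansion is valid.
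\end{proof}

\end{document}
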